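# Pendulum law for flipping-shuttle oscillations of spin-orbit-coupled solitons in one and two dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the flipping-shuttle oscillations of bright spin-orbit-coupled solitons under weak Rabi mixing from the Gross-Pitaevskii equations, with error bounds. In two dimensions (2D), where the effect was known only from simulations, a stable semi-vortex in a channel turns into its mirror image as a pendulum with an angle-dependent mass. This yields the period, the shuttle amplitude, and an asymptotically sharp threshold below which the soliton never flips. The required stability condition is proved near the collapse threshold, for all strengths of the spin-orbit coupling and of the trap. In 1D, closed formulas are proved uniformly from weak to strong spin-orbit coupling.

## I. Introduction

Spin-orbit coupling (SOC) ties the pseudospin of a binary Bose-Einstein condensate to its momentum [1]. Together with attractive interactions, it supports striped solitons in 1D [2] and semi-vortices (SVs) in 2D [3], whose components carry vorticities 0 and 1. For equal self- and cross-attraction, an SV and its mirror image belong to a family of equal-energy states, which includes the mixed modes (MMs) [3–5]. The same degeneracy occurs in trapped condensates [6]. The existence of free-space SVs was recently proved, with their stability left open [5].

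Sakaguchi and Malomed [7] found that Rabi coupling (RC) of strength $d$ makes such solitons flip periodically while they shuttle back and forth. Their analytical theory concerns 1D solitons with weak SOC. The scaling $T\sim d^{-1/2}$ of the period, the flipping threshold for unequal interactions, and the 2D oscillations were found numerically and interpreted qualitatively. Earlier, Wen *et al.* [8] used the variational approximation (VA) to derive a Bloch equation for the 1D soliton, and solved it in elliptic functions. Related dynamics in twisted fibers was predicted in Ref. [9]. These approximations have no error estimates, and we know of no 2D counterpart.

Our objective is a quantitative theory in both dimensions, proved for the full equations. The main result concerns the 2D case. There the degeneracy is a symmetry of the energy but not of the equation of motion, so there is no conserved spin to work with. We show that the motion along the degenerate family nevertheless obeys a closed equation, and we find its coefficients. The estimates use the symplectic projection method of Ref. [10].

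Section II treats 1D solitons, Section III treats SVs, and Section IV summarizes the results and their limits. All simulation data quoted below are from Ref. [7].

## II. Flipping and shuttle motion of one-dimensional striped solitons

The 1D system is

$$
i\partial_t\phi_\pm=-\tfrac12\partial_x^2\phi_\pm-(|\phi_\pm|^2+\gamma|\phi_\mp|^2)\phi_\pm\pm\lambda\partial_x\phi_\mp-d\phi_\mp ,\tag{1}
$$

with $\lambda,d>0$. We write $\langle u,v\rangle=\mathrm{Re}\int u^\dagger v$. The norm $\|u\|$ is the $H^1$ norm, supplemented in 2D by $\|yu\|_2$. Constants $C,c>0$ do not depend on $t$, $d$ or $\gamma$.

Two standard facts are used in both dimensions.

- Finite-energy solutions conserve the norm $N$, the energy $E$ and the $x$-momentum $P$, and continue as long as $\|\phi\|$ is bounded [11].
- Let $Q$ be the positive radial solution of $-\frac12\nabla^2Q+Q=Q^3$. Then $L_-=-\frac12\nabla^2+1-Q^2$ is nonnegative, with kernel $Q$. The operator $L_+=L_--2Q^2$ has one negative eigenvalue, and its kernel is spanned by the first derivatives of $Q$. In 1D, $L_+$ is positive on functions orthogonal to $Q$ and $Q_x$ [12].

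First let $\gamma=1$. As in Ref. [7], the input is the striped soliton of the $d=0$ system,

$$
\phi(x,0)=A\,\mathrm{sech}(Ax)\,(\cos\lambda x,\,-\sin\lambda x)^T,\qquad N=2A .
$$

Define

$$
f=\frac{\pi\lambda/A}{\sinh(\pi\lambda/A)},\quad \beta=\arctan\frac{\lambda^2}{df},\quad \nu=2\sqrt{df}\,(d^2f^2+\lambda^4)^{1/4},\quad k=\sin\frac\beta2 .
$$

**Theorem 1.** *Fix $A,\lambda_0,t_0>0$. Uniformly in $\lambda\le\lambda_0$, for small $d$ and $0\le t\le\min\{t_0/d,\ c/(\nu\sqrt d)\}$,*

$$
\phi=A\,\mathrm{sech}[A(x-\xi)]\,e^{i\lambda(x-\xi)(\sigma_y-s_y)}\chi+O\big(d(1+\nu t)\big)
$$

*in $H^1$, where $\chi(t)$ is a unit spinor and $\mathbf s=\chi^\dagger\boldsymbol\sigma\chi$. With $\eta=d(1+\nu t)^2$ and Jacobi functions of modulus $k$,*

$$
\Big(s_x,\frac{s_y}{\sqrt{\cos\beta}},s_z\Big)=\Big(\frac{\sin\beta}{2}\,\mathrm{sd}^2\tau,\ \mathrm{sd}\,\tau,\ \frac{\mathrm{cn}\,\tau}{\mathrm{dn}^2\tau}\Big)+O(\eta),\tag{2}
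$$

$$
\xi=\lambda^{-1}\big[\arcsin(k\,\mathrm{cd}\,\tau)-\beta/2\big]+O\big((1+\beta/\lambda)\,\eta\,\nu t\big),\tag{3}
$$

*where $\tau(0)=0$ and $\dot\tau=\nu[1+O(\eta)]$.*

At $\tau=2K(k)$ we have $s_z\approx-1$, so the even and odd components are exchanged. The period and the full shuttle amplitude are

$$
T=\frac{4K(k)}{\nu},\qquad 2\Xi=\frac1\lambda\arctan\frac{\lambda^2}{df}.\tag{4}
$$

At fixed $\lambda$, the theorem covers a number of flips of order $d^{-1/2}$.

For $\lambda^2\ll d$, Eq. (4) gives $T=\pi/d$ and $\Xi=\lambda/(2d)$. Thus the coefficient $10/21$ of Ref. [7] should be replaced by $1/2$. For $d\ll\lambda^2$ it gives $T=3.708/(\lambda\sqrt{df})$ and $2\Xi=\pi/(2\lambda)$. At $N=2$ the comparison is as follows.

| Quantity | Eq. (4) | Simulations [7] |
|---|---|---|
| $T\sqrt d$ at $\lambda=0.2$, small $d$ | 19.15 | 19 |
| $T\sqrt d$ at $\lambda=0.5$, small $d$ | 8.98 | 8.9 |
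| $2\Xi$ at $\lambda=0.5$, $d=0.01$ | 3.09 | 3.08 |
| $2\Xi\lambda$, small $d$ | 1.57 | 1.56 |

**Error of the variational approximation.** The following estimates serve in both dimensions. Write the equation as $i\partial_tu=\mathcal H'(u)$. Let $\Phi(z)$ be a family of smooth localized fields, with $\Phi_a=\partial\Phi/\partial z^a$ and an invertible symplectic matrix $\langle\Phi_a,i\Phi_b\rangle$. The VA, $\dot z=X(z)$, requires the residual

$$
\mathcal R=\mathcal H'(\Phi)-iX^a\Phi_a
$$

to be orthogonal to all $\Phi_a$. It conserves $h=\mathcal H(\Phi)$.

By the implicit function theorem, a solution close to the family splits as $u=\Phi(z)+w$ with $\langle i\Phi_a,w\rangle=0$. The parameters used below range over compact sets modulo translations, so the constants are uniform.

**Lemma.** *With $\zeta=\dot z-X$,*

$$
|\zeta|\le C\big(\|\partial_z\mathcal R\|_2\|w\|+\|w\|^2\big),\qquad |\dot h|\le\|X^a\partial_a\mathcal R\|_2\|w\|+C|X|\,\|w\|^2,\tag{5}
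$$

$$
\mathcal H(u)=h+\langle\mathcal R,w\rangle+\tfrac12\langle w,\mathcal H''(\Phi)w\rangle+O(\|w\|^3).\tag{6}
$$

*Proof.* Put $\mathcal N=\mathcal H'(u)-\mathcal H'(\Phi)-\mathcal H''(\Phi)w$. Differentiating the orthogonality conditions in time gives

$$
\big[\langle\Phi_a,i\Phi_b\rangle+\langle i\Phi_{ab},w\rangle\big]\zeta^b=\langle\partial_a\mathcal R,w\rangle+\langle\Phi_a,\mathcal N\rangle .
$$

The last term is $O(\|w\|^2)$, which gives the first bound. The second follows on contracting with $X^a$, because $\dot h=-X^a\langle\Phi_a,i\Phi_b\rangle\zeta^b$. Equation (6) is the Taylor expansion. ∎

Orthogonality also shows that the norm, momentum or spin of $u$ differs from that of $\Phi$ by $O(\|w\|^2)$, provided the family is invariant under the transformation that this quantity generates.

**Proof of Theorem 1.** The usual substitution $\phi=e^{i\lambda^2t/2}e^{i\lambda x\sigma_y}\psi$ gives

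$$
i\psi_t=-\tfrac12\psi_{xx}-|\psi|^2\psi-d\,\mathbf b(x)\cdot\boldsymbol\sigma\,\psi,\qquad \mathbf b=(\cos2\lambda x,\,0,\,-\sin2\lambda x).
$$

Take the family of Manakov solitons,

$$
\Phi=A'\mathrm{sech}[A'(x-\xi)]\,e^{iv(x-\xi)}\chi' .
$$

It is invariant at $d=0$, so $\partial_z\mathcal R=O(d)$. Norm conservation gives $A'=A+O(\|w\|^2)$.

Let $\Pi$ be the momentum of $\psi$, and set

$$
W=-\int\psi^\dagger\mathbf b\cdot\boldsymbol\sigma\,\psi\,dx,\qquad \mathcal L=\frac12\int(|\psi_x|^2-|\psi|^4)\,dx-\frac{\Pi^2}{2N}+\frac{N^3}{24}.
$$

The functional $\mathcal L$ and its gradient vanish on the family. Up to symmetries, its Hessian on the admissible $w$ is $L_+\oplus L_-\oplus L_-\oplus L_-$. These $w$ are orthogonal to $\Phi$ and transversal to the kernel, so $c\|w\|^2\le\mathcal L\le C\|w\|^2$. Energy conservation reads

$$
\mathcal L+\frac{\Pi^2}{2N}+dW(\psi)=0 .\tag{7}
$$

By continuity, $\|w\|+|v|\le C\sqrt d$ for all $t$.

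To improve this bound, consider

$$
\mathcal K=\mathcal L+d[W(\psi)-W(\Phi)]=-\frac{\Pi^2}{2N}-dW(\Phi).
$$

We have $\dot\Pi=-dW_1(\psi)$, where $W_1$ is $W$ with $\mathbf b$ replaced by $\mathbf b'=O(\lambda)$. Also $X^a\partial_aW(\Phi)=vW_1(\Phi)$, since the part of $X$ proportional to $d$ is the Hamiltonian field of $W(\Phi)$. Therefore

$$
\dot{\mathcal K}=d\Big[\frac\Pi N W_1(\psi)-vW_1(\Phi)-\zeta^a\partial_aW(\Phi)\Big].
$$

Using $\Pi/N=v+O(\|w\|^2)$, Eq. (5), and $\lambda|v|+d\le C\nu$, we obtain

$$
|\dot{\mathcal K}|\le Cd\,(\nu\|w\|+\|w\|^2).
$$

For large $C_1$, the quantity $\mathcal K+C_1d^2$ is comparable to $\|w\|^2+d^2$. Gronwall's inequality now gives $\|w\|\le Cd(1+\nu t)$ for $t\le t_0/d$. Hence $\|w\|^2+|\zeta|\le Cd\eta$.

The VA equations include $\dot\xi=v$ and $\dot{\mathbf m}=-2df\,\mathbf b(\xi)\times\mathbf m$, where $\mathbf m=\chi'^\dagger\boldsymbol\sigma\chi'$. Conservation of $P=\Pi+\lambda\langle\psi,\sigma_y\psi\rangle=0$ gives $v=-\lambda m_y+O(\|w\|^2)$. Put $\chi=e^{i\lambda^2t/2}e^{i\lambda\xi\sigma_y}\chi'$. Up to errors $O(d\eta)$,

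$$
\dot s_x=2\lambda^2s_ys_z,\quad \dot s_y=2df\,s_z,\quad \dot s_z=-2s_y(df+\lambda^2s_x),\quad \dot\xi=-\lambda s_y .
$$

Without the errors, these are the Bloch equations of Ref. [8]. With $S=s_y/\sqrt{\cos\beta}$, they become

$$
\nu^{-1}(\dot s_x,\dot S,\dot s_z)=\big(Ss_z\sin\beta,\ s_z,\ -S(\cos\beta+s_x\sin\beta)\big)+O(\eta).
$$

The identity $|\mathbf s|=1$ and Eq. (7) give

$$
s_x^2+s_z^2+S^2\cos\beta=1,\qquad s_x-\tfrac12S^2\sin\beta=O(\eta).
$$

For $\eta=0$ these two surfaces meet in the closed curve (2). The vector field above is proportional to the cross product of their normals, and it does not vanish on the curve for any $\beta\in[0,\pi/2]$. Since $\eta$ is small, the solution stays within $O(\eta)$ of the curve, and the parameter of the nearest point obeys $\dot\tau=\nu[1+O(\eta)]$. Integrating $\dot\xi$ gives Eq. (3). ∎

For $\gamma$ slightly below 1, Theorem 2 below gives the flipping threshold

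$$
d_c=(1-\gamma)\,\frac{A^2+4\lambda^2}{6\cosh(\pi\lambda/A)} .\tag{8}
$$

Extrapolated to $\gamma=\lambda=0.5$ and $N=2$, it gives $d_c=0.066$. Reference [7] reports flipping at $d=0.1$ and none at $d=0.05$.

## III. Flipping and shuttle motion of two-dimensional semi-vortices

In a channel with transverse frequency $\Omega>0$, the system is

$$
i\partial_t\phi_\pm=\big[-\tfrac12\nabla^2+\tfrac12\Omega^2y^2-|\phi_\pm|^2-\gamma|\phi_\mp|^2\big]\phi_\pm\pm\lambda(\partial_x\mp i\partial_y)\phi_\mp-d\phi_\mp .\tag{9}
$$

We combine the components into a quaternion $u=\phi_++\mathbf j\phi_-$, as in Ref. [13]. Multiplication of the spinor by $i$ becomes right multiplication by $\mathbf i$. The linear operator at $d=0$ is

$$
H=-\tfrac12(D_x^2+D_y^2)-\lambda^2+\tfrac12\Omega^2y^2,\qquad D_x=\partial_x+\lambda\mathbf j,\quad D_y=\partial_y-\lambda\mathbf k,
$$

and the energy is

$$
E=\langle u,Hu\rangle-\frac12\int|u|^4+\int\big[(1-\gamma)|\phi_+\phi_-|^2-2d\,\mathrm{Re}\,\phi_+^*\phi_-\big].
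$$

The last integral is a perturbation of size

$$
\epsilon^2=d+|1-\gamma| .
$$

The other terms are invariant under $u\to uq$ for every unit quaternion $q$. They are also invariant under the reflections $u\to\mathbf k\,u(-x,y)\mathbf k^{-1}$ and $u\to\mathbf j\,u(x,-y)\mathbf j^{-1}$, which define four parity sectors $(\pm,\pm)$.

Let $U=U_++\mathbf jU_-$ be a smooth, exponentially localized solution of $HU-|U|^2U=\mu U$, with parity $(+,+)$ and norm $N$. Its mirror image is $U\mathbf j$, with components $(-U_-^*,U_+^*)$. The family $Ue^{\mathbf j\theta/2}$ runs from the SV at $\theta=0$, through the MM at $\theta=\pi/2$, to the mirror image at $\theta=\pi$. Define

$$
N\kappa_{x,y}=\mathrm{Re}\int(U_+^2\mp U_-^2),\qquad 4NG=\int\big[(|U_+|^2-|U_-|^2)^2-4(\mathrm{Re}\,U_+U_-)^2\big],
$$

and assume $\kappa_{x,y}>0$. The cross terms vanish by parity, so the perturbation energy per unit norm along the family is, up to a constant,

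$$
V(\theta)=-d\kappa_x\sin\theta+(1-\gamma)G\sin^2\theta .
$$

The Hessian at $U$ is

$$
Lw=(H-\mu-|U|^2)w-2\,\mathrm{Re}(\bar Uw)\,U .
$$

It has zero modes $U_x$ and $U\mathbf j$ of parity $(-,+)$, $U\mathbf k$ of parity $(+,-)$, and $U\mathbf i$ of parity $(-,-)$. We impose the usual condition of energetic stability:

**(S)** $\ \langle w,Lw\rangle\ge c\|w\|^2$ for all $w$ orthogonal to $U$ and to these four modes.

Since $\langle U,LU\rangle<0$, condition (S) implies that there are no other zero modes. It also implies $\langle U,L^{-1}U\rangle\ne0$, for otherwise $L^{-1}U$ would violate (S). Here $L^{-1}$ acts on the orthogonal complement of the kernel.

The symmetric operator $H-\mu-|U|^2$ annihilates every $Uq$, and maps $xU$ and $yU$ to $-D_xU$ and $-D_yU$. Hence $D_xU$ and $D_yU$ are orthogonal to every $Uq$, which gives

$$
\langle U_x,U\mathbf j\rangle=-\lambda N\kappa_y,\qquad \langle U_y,U\mathbf k\rangle=\lambda N\kappa_x .\tag{10}
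$$

By Eq. (10) and parity, the zero mode

$$
Y=U_x+\lambda\kappa_yU\mathbf j
$$

is orthogonal to every $Uq$. Consequently $Yn$ is orthogonal to $\ker L$ for every imaginary quaternion $n$. We can therefore define the positive masses

$$
m_{\rm SV}=\tfrac2N\langle Y\mathbf i,L^{-1}Y\mathbf i\rangle,\qquad m_{\rm MM}=\tfrac2N\langle Y\mathbf k,L^{-1}Y\mathbf k\rangle,
$$

and $m(\theta)=m_{\rm SV}\cos^2\theta+m_{\rm MM}\sin^2\theta$. Let $\Theta(t)$ be the motion of the pendulum with Lagrangian

$$
\frac{m(\Theta)\,\dot\Theta^2}{8\lambda^2\kappa_y^2}-V(\Theta),\qquad \Theta(0)=\dot\Theta(0)=0 .\tag{11}
$$

**Theorem 2.** *Assume (S), and let $\|u(0)-U\|\le C_0\epsilon^2$ with $\epsilon$ small. The solution of Eq. (9) is global. There are continuous functions $\xi,\theta,\alpha$ such that, for all $t\ge0$,*

$$
\big\|u-U(x-\xi,y)\,e^{\mathbf j\theta/2}e^{\mathbf i\alpha}\big\|\le C\epsilon,\qquad V(\theta)\le C\epsilon^3,\tag{12}
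$$

$$
\Big|\xi+\frac{\theta}{2\lambda\kappa_y}\Big|\le C\epsilon^2(1+t),\qquad |\theta-\Theta|\le C\epsilon\,e^{C\epsilon t}.\tag{13}
$$

*The same holds for Eq. (1), with $y$ omitted.*

The allowed inputs include the stationary SV at $d=0$ and $\gamma\ne1$, by the implicit function theorem in the $(+,+)$ sector.

For $\gamma=1$, the pendulum swings between $0$ and $\pi$. The SV thus flips completely, with

$$
2\Xi=\frac{\pi}{2\lambda\kappa_y},\qquad T=\frac1{\lambda\kappa_y\sqrt{d\kappa_x}}\int_0^\pi\sqrt{\frac{m(\theta)}{2\sin\theta}}\,d\theta .\tag{14}
$$

The relative error is $O(\sqrt d)$ over any fixed number of periods.

For $\gamma<1$ and $G>0$, the threshold is

$$
d_c=(1-\gamma)\,G/\kappa_x .\tag{15}
$$

Indeed, fix $d/d_c$ and let $\gamma\to1$. If $d>d_c$, then $V<0$ on $(0,\pi)$, and Eq. (13) gives complete flipping with the same amplitude $2\Xi$. If $d<d_c$, Eq. (12) gives $\sin\theta\le d/d_c+C\epsilon$ at **all** times, so the soliton never flips. For $\gamma>1$ and $G>0$, the pendulum has no threshold.

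**Proof of Theorem 2.** Remove the phase $e^{-i\mu t}$ and put $\mathcal H=\frac12[E(u)-\mu N(u)]$.

*Step 1: bounds for all times.* Conservation of $\mathcal H$ and of the norm, together with (S), keeps $u$ within $C\epsilon$ of the set $\{U(x-\xi,y)q\}$. This is the standard energy argument [12,14], and it also gives global existence.

Write $n=q\mathbf i\bar q=n_1\mathbf i+n_2\mathbf j+n_3\mathbf k$. By Eq. (10), $P(Uq)=-\lambda N\kappa_yn_2$. Momentum conservation therefore gives $n_2=O(\epsilon)$. Define $\theta$ as the polar angle of $(n_1,-n_3)$. Then $q=e^{\mathbf j\theta/2}e^{\mathbf i\alpha}+O(\epsilon)$, which proves the first bound in Eq. (12).

*Step 2: the trial family.* Set $Z_0=L^{-1}U$ and $Z_n=L^{-1}(Yn)$. These functions are smooth and localized, by elliptic regularity and the spectral gap in (S). Use the six-parameter family

$$
\Phi=\big[(U+\rho Z_0-pZ_n)\,q\big](x-\xi,y).
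$$

At $\rho=p=n_2=0$, after removing the factor $q$, the symplectic form is $\langle An,B\rangle$. The tangent space is spanned by $Un$, $Y$, $Ub_1$, $Ub_2$, $Z_0$, $Z_n$, where $n,b_1,b_2$ are orthonormal imaginary quaternions.

The vectors $Un$ and $Y$ pair to zero with all of $\ker L$. Their pairing with $Z_0$ and $Z_n$ is diagonal by parity, with nonzero entries $-\langle U,Z_0\rangle$ and $Nm/2$. The vectors $Ub_1$ and $Ub_2$ pair to $\pm N$. Hence the form is nondegenerate, and the Lemma applies at all times, with $|p|+|\rho|+\|w\|\le C\epsilon$.

The admissible $w$ are orthogonal to $\Phi$ and transversal to the zero modes. Condition (S) thus gives $\langle w,\mathcal H''(\Phi)w\rangle\ge c\|w\|^2$. Finally, norm conservation and $\langle U,Z_n\rangle=O(n_2)$ give $\rho=O(\epsilon^2)$.

*Step 3: the variational equations.* To first order in $p$ and $\rho$, we have $\mathcal H'(\Phi)=(\rho U-pYn)q$. Since $q\mathbf i=nq$, the corresponding velocity is $-(\rho Un+pY)q$, which is tangent to the family. Therefore $\mathcal R=O(p^2+\rho^2+\epsilon^2)$, and up to terms of the same order the VA reads

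$$
\dot\xi=p,\qquad \dot q\bar q=-\rho n-\lambda\kappa_yp\,\mathbf j,\qquad \dot p=\dot\rho=0 .
$$

All remainders are smooth in $z$, $d$ and $\gamma$. In particular, $X^\theta=-2\lambda\kappa_yp+O(\epsilon^2)$. Along the solution,

$$
|X|+\|\partial_z\mathcal R\|_2\le C\epsilon,\qquad \|\mathcal R\|_2\le C\epsilon^2,\qquad \|X^a\partial_a\mathcal R\|_2\le C\epsilon^3.\tag{16}
$$

The last bound holds because derivatives of $\mathcal R$ in $\xi,q$ are $O(\epsilon^2)$ and are multiplied by rates $O(\epsilon)$, while those in $p,\rho$ are $O(\epsilon)$ and are multiplied by rates $O(\epsilon^2)$.

The reduced energy is

$$
2h/N=\text{const}+\tfrac12m(\theta)p^2+V(\theta)+O(\epsilon^3).\tag{17}
$$

To find $X^p$ at second order, expand the identity $X^a\partial_ah=0$ at $\rho=n_2=0$. Count $p$ as first order, and $d$ and $1-\gamma$ as second order. The terms $X^\rho\partial_\rho h$ and $X^{n_2}\partial_{n_2}h$ are then of fourth order. The third-order part is the polynomial identity

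$$
mp\,X^p=2\lambda\kappa_yp\,\big(\tfrac12m'p^2+V'\big).
$$

Dividing by $p$, and restoring $n_2=O(\epsilon)$ and $\rho=O(\epsilon^2)$, we get

$$
mX^p=\lambda\kappa_y\,(m'p^2+2V')+O(\epsilon^3).
$$

Together with $\dot\theta=-2\lambda\kappa_yp$, the leading part is the Euler-Lagrange equation of (11).

*Step 4: the remainder.* Initially $\xi$, $\theta$, $p$ and $\|w\|$ are $O(\epsilon^2)$. Conservation of $\mathcal H$, with Eqs. (5), (6) and (16), gives

$$
c\|w\|^2\le h(0)-h(t)+C\epsilon^4,\qquad |\dot h|\le C(\epsilon^3\|w\|+\epsilon\|w\|^2).
$$

The first inequality and Eq. (17) prove $V(\theta)\le C\epsilon^3$ for all times. The two inequalities together give $\|w\|\le C\epsilon^2e^{C\epsilon t}$ by Gronwall's inequality. Hence

$$
|\zeta|\le C\min\{\epsilon^2,\ \epsilon^3e^{C\epsilon t}\}.
$$

The first of these bounds yields the relation between $\xi$ and $\theta$ in Eq. (13). The second shows that $(\theta,p/\epsilon)$, as a function of $\epsilon t$, solves the pendulum equations with error $O(\epsilon e^{C\epsilon t})$. Both motions have bounded $p/\epsilon$, so a second use of Gronwall's inequality completes the proof. ∎

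**The masses.** For any 2D soliton satisfying (S),

$$
m_{\rm SV}=1+\frac{4\lambda^4\kappa_x^2\kappa_y^2}{\Omega^2}+\frac2N\langle R_1,L^{-1}R_1\rangle,\qquad m_{\rm MM}=1+\frac2N\langle R_2,L^{-1}R_2\rangle,\tag{18}
$$

where

$$
R_1=\lambda(\kappa_yU\mathbf j-\mathbf jU)\mathbf i-2\lambda^2\kappa_x\kappa_y\,yU,\qquad R_2=\lambda(\kappa_yU\mathbf j-\mathbf jU)\mathbf k .
$$

The remainders are nonnegative, since $L\ge0$ outside the $(+,+)$ sector.

To derive Eq. (18), use the identity

$$
\langle F,L^{-1}F\rangle=2\langle F,Z\rangle-\langle Z,LZ\rangle+\langle R,L^{-1}R\rangle,\qquad R=F-LZ .
$$

For $F=Y\mathbf k$ take $Z=-xU\mathbf k$. For $F=Y\mathbf i$ take $Z=-xU\mathbf i-2\lambda^2\kappa_x\kappa_y\Omega^{-2}U_y$. The products are evaluated from

$$
L(xUn)=-(D_xU)n,\qquad LU_y=-\Omega^2yU,\qquad \langle Y\mathbf i,U_y\rangle=-\lambda^2N\kappa_x\kappa_y,
$$

the last of which follows from Eq. (10). This choice also makes $R_1$ orthogonal to $U_y$.

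In 1D, $U=e^{-\mathbf j\lambda x}A\,\mathrm{sech}(Ax)$. The factor $e^{-\mathbf j\lambda x}$ reduces $L$ to a rescaled $L_+\oplus L_-\oplus L_-\oplus L_-$, so (S) holds for all $\lambda$ and $N$. One finds $\kappa_x=f$, $\kappa_y=m=1$, and

$$
G=\frac{A^3}{8}\int\mathrm{sech}^4(Ax)\cos(4\lambda x)\,dx=\frac{\pi\lambda(A^2+4\lambda^2)}{3A\sinh(2\pi\lambda/A)} .
$$

Substitution in Eq. (15) gives Eq. (8).

It remains to exhibit 2D solitons that satisfy (S). We use their concentration near the Townes norm $N_T=\int Q^2\approx5.85$, familiar from the scalar problem [15].

**Theorem 3.** *For every $\lambda,\Omega>0$ there is $N_0<N_T$ such that an SV satisfying (S) exists for each $N\in(N_0,N_T)$. As $N\to N_T$, its width $\delta=(-\mu-\lambda^2)^{-1/2}$ tends to zero, and*

$$
\kappa_{x,y}=1+O(\delta^2),\qquad G=\frac{1+O(\delta^2)}{2\delta^2},\qquad m(\theta)=1+\frac{4\lambda^4\kappa_x^2\kappa_y^2}{\Omega^2}\cos^2\theta+O(\delta^4).\tag{19}
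$$

**Proof.** Measure lengths in units of $\delta$ and amplitudes in units of $1/\delta$, so that $\lambda\to\delta\lambda$ and $\Omega\to\delta^2\Omega$.

*Step 1: construction.* In polar coordinates $(r,\varphi)$, put $\mathbf e=(\mathbf jx-\mathbf ky)/r$, $a=\delta\lambda r$, and $U=e^{-a\mathbf e}v$. The stationary equation becomes

$$
H_\delta v+v=|v|^2v,\qquad H_\delta=-\tfrac12(\nabla+\mathcal A)^2+\tfrac12\delta^4\Omega^2y^2 .
$$

The gauge field has only an azimuthal component,

$$
r\mathcal A_\varphi=(a\cos2a-\tfrac12\sin2a)\,\partial_\varphi\mathbf e-(a\sin2a-\sin^2a)\,\mathbf i .
$$

Thus $|\mathcal A|\le C\delta$ everywhere. The difference $H_\delta-H_0$ is a first-order operator whose coefficients are bounded by $\delta^2$ times a polynomial in $r$. On the radial function $Q$,

$$
(H_\delta-H_0)Q=-\tfrac12(\nabla\cdot\mathcal A)Q+\delta^4V_0Q+O(\delta^6),\qquad V_0=\tfrac12(\lambda^4r^2+\Omega^2y^2).\tag{20}
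$$

The first term is purely imaginary and $O(\delta^3)$. These estimates survive application of $\delta\partial_\delta$.

Work in the $(+,+)$ sector of $H^1$ with weight $g=\exp\sqrt{1+r^2}$. The inequality

$$
\langle g^2w,(H_\delta+1)w\rangle\ge\tfrac12\|(\nabla+\mathcal A)(gw)\|_2^2+\tfrac12\|gw\|_2^2
$$

bounds $(H_\delta+1)^{-1}$ uniformly from weighted $L^2$ to weighted $H^1$.

The equation $v=(H_\delta+1)^{-1}|v|^2v$, linearized at $Q$, involves the operator

$$
1-(H_\delta+1)^{-1}\mathcal V,\qquad \mathcal Vw=Q^2(w+2\,\mathrm{Re}\,w).
$$

At $\delta=0$ it is a compact perturbation of the identity, with no kernel in this sector, and hence invertible. By the resolvent identity it changes by $O(\delta^2)$ in norm. Indeed, $(H_0+1)^{-1}\mathcal V$ maps into the space with the stronger weight $g^{6/5}$, which absorbs the polynomial coefficients.

The contraction principle and Eq. (20) now give a continuous branch $v=Q+O(\delta^3)$. Its components are $(U_+,U_-)=Q\,(1,-\delta\lambda(x+iy))+O(\delta^2)$, which is the SV form. The estimates for $\kappa_{x,y}$ and $G$ follow, using $\int Q^4=2N_T$.

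*Step 2: spectrum.* In the same gauge, as quadratic forms,

$$
L\ge L_+\oplus L_-\oplus L_-\oplus L_--C\delta(1-\nabla^2).
$$

By the min-max principle, $L$ has at most $1,2,2,1$ eigenvalues below some $c>0$ in the sectors $(+,+)$, $(-,+)$, $(+,-)$, $(-,-)$, respectively. The one in $(+,+)$ is negative and bounded away from zero, because $\langle U,LU\rangle=-2\int|U|^4$. The four exact zero modes account for all the others except one, in the sector $(+,-)$.

Let $Y'$ be the part of $U_y$ orthogonal to $U\mathbf k$. It tends to $Q_y$ and satisfies

$$
LY'=-\delta^4\Omega^2yU,\qquad \langle Y',LY'\rangle=\delta^4\Omega^2N/2 .
$$

Hence $Y'$ lies within $O(\delta^4)$ of an eigenfunction. The corresponding eigenvalue is $\delta^4\Omega^2N/(2\|Y'\|_2^2)+O(\delta^8)$, which is positive.

*Step 3: the norm constraint.* Since $L$ has exactly one negative eigenvalue and only the four zero modes, (S) follows once $\langle v,L^{-1}v\rangle<0$ [12,14].

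The function $s\,v(s\mathbf r)$ solves the stationary equation with $H_\delta+1$ replaced by $H_{s\delta}+s^2$. Differentiating at $s=1$ gives

$$
L\Lambda v=-2v-F,\qquad \Lambda=1+\mathbf r\cdot\nabla,\qquad F=(\delta\partial_\delta H_\delta)v .
$$

As $\langle v,\Lambda v\rangle=0$, it follows that

$$
4\langle v,L^{-1}v\rangle=\langle\Lambda v,F\rangle+\langle F,L^{-1}F\rangle .
$$

By Eq. (20), $F=O(\delta^3)$ and $\mathrm{Re}\,F=4\delta^4V_0Q+O(\delta^5)$. The operator $L^{-1}$ is uniformly bounded in the $(+,+)$ sector, and $\langle\Lambda Q,V_0Q\rangle=-\int V_0Q^2$. Therefore

$$
\langle v,L^{-1}v\rangle=-\delta^4\int V_0Q^2+O(\delta^5)<0 .
$$

This proves (S). It also gives $dN/d\mu<0$. Since $N\to N_T$ as $\mu\to-\infty$, the branch covers an interval $(N_0,N_T)$.

*Step 4: the masses.* In the scaled units, $R_1$ and $R_2$ are $O(\delta^2)$. Only $R_1$ lies in the sector containing the small eigenvalue. It is orthogonal to $Y'$, so its component along that eigenfunction is $O(\delta^6)$. Both remainders in Eq. (18) are therefore $O(\delta^4)$. ∎

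Near collapse, Eqs. (14) and (19) become fully explicit, with $m=1+4\lambda^4\Omega^{-2}\cos^2\theta$. The extra inertia has a simple interpretation. The commutator $[D_x,D_y]=-2\lambda^2\mathbf i$ acts on the soliton as a magnetic field of strength $2\lambda^2\cos\theta$. A charge with cyclotron frequency $\omega_c$ moves along a parabolic channel with mass $1+\omega_c^2/\Omega^2$.

A rough comparison with Ref. [7] is possible at $\lambda=\Omega=1$ and $N=5$. The reported amplitude $2\Xi\approx1.95$ corresponds to $\kappa_y\approx0.8$. If we set $\kappa_x=\kappa_y$ and drop the remainders in Eq. (18), then Eq. (14) gives $T\approx230$ at $d=0.001$. The simulated value is 246, while $m=1$ would give about 160. This comparison is an estimate and is not part of the proofs.

## IV. Conclusion

We have proved that a stable semi-vortex in a channel performs flipping-shuttle oscillations under weak Rabi coupling, governed by the pendulum (11). Its coefficients are determined by the stationary soliton and its linearization. The law yields the period, the amplitude, and a threshold below which flipping is excluded for all time. In 1D, the variational equations have been justified with error bounds, and the single pair of formulas (4) covers the crossover from weak to strong SOC.

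The results require $d$ and $|1-\gamma|$ to be small. In 2D, the comparison with the pendulum covers a number of periods of order $\ln(1/\epsilon)$, whereas the bounds (12) hold forever. Condition (S) is proved for all parameters in 1D, and for $N_0<N<N_T$ in 2D, with $N_0$ not quantified. For other 2D solitons it remains a hypothesis, which is a spectral property of $L$.

Natural next problems are the radiative damping of the oscillations and the chaotic motion observed in isotropic traps [7].
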